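\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathrm e}}
\newcommand{\ka}{\varkappa}

\begin{document}

\title{\bf A short proof of Danilov's theorem on the spectrum of a periodic
magnetic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Danilov's theorem on absolute continuity of the
spectrum of the periodic operator $(-i\nabla-A)^2+V$ in $\R^n$, $n\geq 3$.
The theorem is obtained in its full generality, which includes
$V\in L^{n/2}_{\mathrm{loc}}$ and $A\in H^q_{\mathrm{loc}}$, $q>(n-1)/2$.
The original proof rests on a separate theorem about the magnetic Dirac
operator. We replace that theorem by an elementary scalar estimate.
\end{abstract}

This paper deals with the Schr\"odinger operator
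\begin{equation}\label{op}
H(A,V)=(D-A)^2+V,\qquad D=-i\nabla,
\end{equation}
in $L^2(\R^n)$, $n\geq 3$, whose potentials $A:\R^n\to\R^n$ and $V:\R^n\to\R$
are periodic with respect to a lattice $\Lambda$. Its spectrum is a union of
bands, and it is absolutely continuous unless some band degenerates to a point.

Thomas \cite{Th} ruled out degenerate bands for $n=3$, $A=0$ and
$V\in L^2_{\mathrm{loc}}$ by making the quasimomentum complex. For $A=0$ and
all $n\geq 3$, Shen \cite{Sh} reached the class $L^{n/2}_{\mathrm{loc}}$ and
its weak version. Related results in other geometries, again with $A=0$, are
in \cite{FK,KU}. A large magnetic potential is harder, since it does not become
a small perturbation as the imaginary part of the quasimomentum grows. Sobolev
\cite{Sob} overcame this for sufficiently smooth $A$. Kuchment and
Levendorski\u{\i} \cite{KL1,KL2} simplified his argument and extended it to
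$A\in H^q_{\mathrm{loc}}$, $q>3n/2-1$. Danilov lowered the smoothness of $A$
further in \cite{D03}, and in \cite{D09} he allowed Shen's electric potentials
together with magnetic potentials that may be unbounded. He later treated
electric potentials from Morrey spaces \cite{D12}. For surveys see
\cite{BSu,Ku16}. Our purpose is a simpler proof of the main theorem of
\cite{D09}.

Let $K$ be a fundamental parallelepiped of $\Lambda$. We write $\|\cdot\|$ and
$(\cdot,\cdot)$ for the norm and inner product of scalar or vector functions in
$L^2(K)$; the inner product is linear in its second argument. The dot product
on ${\mathbb C}^n$ is bilinear. For a function $F$ on $K$, put
$$
\|F\|_{r,w}=\sup_{t>0}\ t\,\bigl|\{x\in K:|F(x)|>t\}\bigr|^{1/r},
$$
and define $\|F\|^{(\infty)}_{r,w}$ in the same way with $\limsup_{t\to\infty}$
in place of the supremum. The space $L^r_w(K)$ consists of the functions with
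$\|F\|_{r,w}<\infty$.

Throughout, $\gamma\in\Lambda\setminus\{0\}$ is fixed, and
$$
e=\gamma/|\gamma|,\qquad \rho=\pi/|\gamma|,\qquad
S=\{\omega\in\R^n:|\omega|=1,\ \omega\cdot e=0\}.
$$
For a periodic scalar or vector function $F$, let
$$
\|F\|_{r,\gamma}=\operatorname*{ess\,sup}_{x\in\R^n}
\Bigl(\int_0^1|F(x-s\gamma)|^r\,ds\Bigr)^{1/r}.
$$
Given a finite real signed Borel measure $\mu$ on $\R$ and $\omega\in S$, set
$$
M_\omega F(x)=\int_\R d\mu(t)\int_0^1F(x-s\gamma-t\omega)\,ds .
$$

\begin{theorem}[Danilov \cite{D09}]\label{main}
Let $n\geq 3$, and let $A\in L^2(K;\R^n)$ be $\Lambda$-periodic with mean value
$A_0$. Assume that

$(A_1)$ the function $s\mapsto A(x-s\gamma)$, as an element of
$L^2([0,1];\R^n)$, depends continuously on $x\in\R^n$;

$(A_2)$ for some $h>0$ and some $\mu$ with $\int\E^{i\tau t}d\mu(t)=1$ for
$|\tau|<h$,
$$
\theta:=\rho^{-1}\max_{x\in\R^n}\ \max_{\omega\in S}\ |A_0-M_\omega A(x)|<1 .
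$$
Then there is $C_0>0$, depending only on $n$, $\Lambda$, $\gamma$, $h$,
$\theta$ and $\|A\|_{2,\gamma}$, with the following property. If $V=V_1+V_2$,
where $V_1\in L^{n/2}_w(K)$ and $V_2\in L^1(K)$ are real, $\Lambda$-periodic
and satisfy
\begin{equation}\label{V}
\|V_1\|^{(\infty)}_{n/2,w}\leq C_0,\qquad \|V_2\|_{1,\gamma}<\infty,
\end{equation}
then the operator \eqref{op} has purely absolutely continuous spectrum.
\end{theorem}

{\bf Remark 1.} The operator is defined by its quadratic form on $H^1(\R^n)$.
To see that this is possible, recall Strichartz's inequality \cite{Str}: for
$n\geq 3$,
\begin{equation}\label{Str}
\|Wu\|\leq C(n,K)\,\|W\|_{n,w}\,\|u\|_{H^1(K)} .
\end{equation}
(It is usually stated on $\R^n$; one passes to $K$ by an extension operator.)
Let $V'$ equal $V_1$ where $|V_1|>t_0$ and vanish elsewhere. For large $t_0$,
\eqref{V} gives
\begin{equation}\label{Vsplit}
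V=V'+V'',\qquad \|V'\|_{n/2,w}\leq 2C_0,\qquad \|V''\|_{1,\gamma}<\infty .
\end{equation}
By \eqref{Str} on each cell, $|V'|$ has form bound less than one relative to
$-\Delta$ when $C_0$ is small, as we shall assume. The one-dimensional Sobolev
inequality on segments parallel to $\gamma$ shows that $|V''|$ and $|A|^2$ have
form bound zero. So the form is closed and bounded below.
\medskip

{\bf Remark 2.} If $A\in H^q_{\mathrm{loc}}$ with $q>(n-1)/2$, then $(A_1)$ and
$(A_2)$ hold for suitable $\gamma$ and $\mu$; see \cite[Remark 3]{D09}. In
\cite{D09} the measure $\mu$ is also required to be even, and the constant
depends on its total variation. Neither feature is needed below.
\medskip

We keep the frame of \cite{D09}, in which the theorem is reduced to an electric
estimate and a magnetic estimate in a norm adapted to the free operator
(Theorems \ref{el} and \ref{mag}). Both are proved here in full. Apart from
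textbook facts, we quote only \eqref{Str}, the Thomas criterion and the
Stein--Tomas inequality, all of which are also used in \cite{D09}.

The main simplification concerns the magnetic estimate. In \cite{D09} it is
deduced from a weighted inequality for the Dirac operator, taken from the
separate paper \cite{D08}, by means of Clifford matrices and spinor
projections. We stay with the scalar operator and use two older ideas. One is
Sobolev's \cite{Sob}: remove most of $A$ by a complex gauge transformation that
solves a $\bar\partial$-equation. The other is to do so on small sets of
frequencies, as Kuchment and Levendorski\u{\i} \cite{KL1,KL2} do. What we add
is a direct form of this argument, with no parametrix, whose constant involves
no derivative of the potential (Lemmas \ref{phase} and \ref{L2}). Because of
this uniformity we can finish, as in \cite{D09}, by the three lines theorem and
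approximation by trigonometric polynomials.

For the electric estimate we follow \cite{D09} in transferring the
Stein--Tomas inequality to the torus and decomposing dyadically. The use of
such bounds in this problem goes back to \cite{Sh}. We apply the inequality in
$\R^n$ instead of $\R^{n-1}$, and cut the weight at one level for each dyadic
piece. This replaces the mixed norms and the successive interpolations of
\cite{D09}.

Section 1 derives Theorem \ref{main} from the two estimates, which are proved
in Sections 2 and 3.

The letters $c$ and $C$, with or without indices, denote positive constants
that depend only on $n$, $\Lambda$, $\gamma$, $h$, $\theta$ and an upper bound
for $\|A\|_{2,\gamma}$. In contrast, the constants in $O(\cdot)$ and the
threshold in the phrase ``for large $\ka$'' may depend in any way on the
potentials at hand and on the energy $\lambda$. They do not depend on $\ka$,
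on $\omega$, on the quasimomentum $k$, or on the function being estimated.

\section{Proof of Theorem \ref{main}}

Conjugation by $\E^{iA_0\cdot x}$ replaces $A$ by $A-A_0$. Since $\mu(\R)=1$
and $|A_0|\leq\|A\|_{2,\gamma}$, we may therefore assume that $A_0=0$. Then
$(A_2)$ gives $|M_\omega A|\leq\theta\rho$.

Let $\Gamma=\{\nu\in\R^n:\nu\cdot l\in2\pi{\mathbb Z}\text{ for all }
l\in\Lambda\}$. For $k\in\R^n$, denote by ${\mathcal H}^m_k$ the space of
$u\in H^m_{\mathrm{loc}}(\R^n)$ such that $\E^{-ik\cdot x}u$ is
$\Lambda$-periodic. Such a function has an expansion
$$
u(x)=\sum_{\xi\in k+\Gamma}u_\xi\,\E^{i\xi\cdot x},
$$
and we call the $\xi$ with $u_\xi\neq0$ its frequencies. Finite sums are dense
in ${\mathcal H}^m_k$. For $\ka\geq1$, put $Z=D+i\ka e$, $Z^*=D-i\ka e$, and
$$
Q_A(\psi,\phi)=\bigl((Z^*-A)\psi,\,(Z-A)\phi\bigr),\qquad
\psi,\phi\in{\mathcal H}^1_k .
$$
Up to conjugation by $\E^{ik\cdot x}$, this is the form of the Floquet fibre of
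$H(A,0)$ at the complex quasimomentum $k+i\ka e$. Under the form bounds of
Remark~1 we have the following standard criterion (see \cite{Th},
\cite[\S XIII.16]{RS} and, for operators defined by forms, \cite{BSu,Sh}).
\medskip

{\bf Thomas criterion.} {\it Suppose that for every $\lambda\in\R$ and every
$k$ with $k\cdot\gamma=\pi$ there is a $\ka$ for which no nonzero
$\phi\in{\mathcal H}^1_k$ satisfies
$$
Q_A(\psi,\phi)+(\psi,(V-\lambda)\phi)=0\quad\text{for all }
\psi\in{\mathcal H}^1_k .
$$
Then the spectrum of $H(A,V)$ is purely absolutely continuous.}
\medskip

We recall the reason. Along each real line parallel to $e$, the eigenvalues of
the fibres form analytic branches. A constant branch would persist at complex
quasimomenta, so by hypothesis there is none. By Fubini's theorem, the preimage
of a null set under any band function is then null.

From now on $|k\cdot\gamma|=\pi$. Write $\xi_\parallel=\xi\cdot e$,
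$\xi_\perp=\xi-\xi_\parallel e$ and $D_\parallel=e\cdot D$. For
$\xi\in k+\Gamma$, the number $\xi_\parallel$ is an odd multiple of $\rho$.
The operator $Z^2=Z\cdot Z$ has the symbol
$$
p(\xi)=|\xi|^2-\ka^2+2i\ka\xi_\parallel
=(|\xi_\perp|-\ka+i\xi_\parallel)(|\xi_\perp|+\ka-i\xi_\parallel).
$$
The modulus of the first factor is $d(\xi):=\operatorname{dist}(\xi,\ka S)$.
That of the second is at least $z(\xi):=(|\xi|^2+\ka^2)^{1/2}$, which is the
length of the symbol of $Z$. Thus on $k+\Gamma$
\begin{equation}\label{symb}
|p|\geq d\,z,\qquad d\geq|\xi_\parallel|\geq\rho,\qquad
|p|\geq2\ka|\xi_\parallel|\geq2\rho\ka .
\end{equation}
Let $L$ be the Fourier multiplier with symbol $|p|$, and set
$\|u\|_L=\|L^{1/2}u\|$. For fixed $\ka$ this is an equivalent norm on
${\mathcal H}^1_k$.

We split $u=u^\flat+u^\sharp$, where $u^\flat$ carries the frequencies with
$d\leq\ka/2$. Since $|\xi|\leq\ka+d$, we have $z\leq2\ka$ at these frequencies
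and $z\leq4d$ at the others. Hence
\begin{equation}\label{split}
\|Zu^\flat\|_L\leq2\ka\|u\|_L,\qquad
\|u^\sharp\|_{H^1(K)}\leq\|Zu^\sharp\|\leq2\|u\|_L,
\end{equation}
and the same holds with $Z^*$ in place of $Z$.

By the Thomas criterion, it is enough to prove the next statement.

\begin{theorem}\label{full}
Under the hypotheses of Theorem \ref{main}, with $C_0$ small enough, for each
$\lambda\in\R$ and for large $\ka$ we have
$$
\sup_{\|\psi\|_L\leq1}\bigl|Q_A(\psi,\phi)+(\psi,(V-\lambda)\phi)\bigr|
\geq c\,\|\phi\|_L,\qquad\phi\in{\mathcal H}^1_k .
$$
\end{theorem}

It follows from two theorems and a one-dimensional lemma.

\begin{theorem}\label{el}
If $W\in L^n_w(K)$, $\ka\geq1$ and $u\in{\mathcal H}^1_k$, then
$$
\|Wu\|\leq C_1\|W\|_{n,w}\|u\|_L .
$$
\end{theorem}

\begin{theorem}\label{mag}
If $A$ satisfies $(A_1)$ and $(A_2)$, and $A_0=0$, then for large $\ka$
$$
\sup_{\|\psi\|_L\leq1}|Q_A(\psi,\phi)|\geq c_1\|\phi\|_L,\qquad
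\phi\in{\mathcal H}^1_k .
$$
\end{theorem}

\begin{lemma}\label{line}
For periodic $F$ and $u\in{\mathcal H}^1_k$,
\begin{align}
\|Fu\|&\leq C\|F\|_{2,\gamma}\bigl\||D_\parallel|^{2/3}u\bigr\|
\leq C\ka^{-1/3}\|F\|_{2,\gamma}\|u\|_L,\label{line2}\\
\|Fu\|&\leq C\|F\|_{4,\gamma}\bigl\||D_\parallel|^{1/2}u\bigr\|
\leq C\ka^{-1/2}\|F\|_{4,\gamma}\|u\|_L.\label{line4}
\end{align}
\end{lemma}

\begin{proof}
We may take $u$ to be a finite sum. Then
$u(x-s\gamma)=\sum_{m\text{ odd}}u^{(m)}(x)\E^{-i\pi ms}$, where $u^{(m)}$
carries the frequencies with $\xi_\parallel=m\rho$. Let $(r,\sigma)$ be
$(2,\frac23)$ or $(4,\frac12)$. H\"older's inequality and the embeddings
$H^{2/3}\subset L^\infty$ and $H^{1/2}\subset L^4$ on the circle give, for
almost every $x$,
$$
\int_0^1|(Fu)(x-s\gamma)|^2\,ds\leq
C\|F\|_{r,\gamma}^2\sum_m|m|^{2\sigma}|u^{(m)}(x)|^2 .
$$
Since $|Fu|$ is periodic, integration over $x\in K$ yields the first inequality
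in each line. The second follows from \eqref{symb}, which gives
$|p|\geq|\xi_\parallel|z\geq\ka^{2/3}|\xi_\parallel|^{4/3}$ and
$|p|\geq\ka|\xi_\parallel|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Use the decomposition \eqref{Vsplit}. Apply Theorem \ref{el} with
$W=|V'|^{1/2}$, and \eqref{line2} with $F=|V''-\lambda|^{1/2}$. This gives
$$
|(\psi,(V-\lambda)\phi)|\leq
\bigl(2C_0C_1^2+O(\ka^{-2/3})\bigr)\|\psi\|_L\|\phi\|_L .
$$
If $C_0\leq c_1/(8C_1^2)$, the factor in brackets is at most $c_1/2$ for large
$\ka$. Theorem \ref{mag} now gives the claim with $c=c_1/2$.
\end{proof}

\section{Proof of Theorem \ref{el}}

Let $q=2(n+1)/(n-1)$, so that $\frac1q+\frac1{n+1}=\frac12$. The Stein--Tomas
inequality (\cite{To}, \cite[Ch.~IX, \S2]{St}), rescaled to the sphere of
radius $s$ in $\R^n$ with surface measure $d\sigma$, reads
\begin{equation}\label{ST}
\Bigl\|\int_{|\eta|=s}f(\eta)\E^{i\eta\cdot x}d\sigma(\eta)\Bigr\|_{L^q(\R^n)}
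\leq C(n)\,s^{1/q}\Bigl(\int_{|\eta|=s}|f|^2d\sigma\Bigr)^{1/2}.
\end{equation}
The second bound in the next lemma is the flat case of Sogge's spectral cluster
estimate \cite{Sog}.

\begin{lemma}\label{cluster}
Let $\rho\leq a\leq\ka/2$, and suppose that all frequencies of $u$ satisfy
$d\leq a$. Then
$$
\|u\|_{L^\infty(K)}\leq Ca\,\ka^{(n-2)/2}\|u\|,\qquad
\|u\|_{L^q(K)}\leq Ca^{1/2}\ka^{1/q}\|u\| .
$$
\end{lemma}

\begin{proof}
Fix a ball about the origin, of radius at most $\rho/2$, so small that its
$\Gamma$-translates are disjoint and $|\eta\cdot x|\leq1$ for $\eta$ in the
ball and $x\in K$. Take a smooth $g\geq0$ supported in it with $\int g=2$, and
put $f=\sum_\xi u_\xi\,g(\cdot-\xi)$. Then $\|f\|_{L^2(\R^n)}=C\|u\|$. Since
$2\cos1>1$,
$$
|u(x)|\leq\Bigl|u(x)\int g(\eta)\E^{i\eta\cdot x}d\eta\Bigr|
=\Bigl|\int f(\eta)\E^{i\eta\cdot x}d\eta\Bigr|,\qquad x\in K .
$$
The function $f$ is supported in $\{d\leq3a/2\}$. This set has volume at most
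$Ca^2\ka^{n-2}$, so the Cauchy--Schwarz inequality gives the first bound. The
set is also covered by the spheres $|\eta|=s$ with $|s-\ka|\leq3a/2$. Apply
\eqref{ST} on each of them, integrate in $s$, and use the Cauchy--Schwarz
inequality in $s$. This gives the second bound.
\end{proof}

To prove the theorem, normalize $\|W\|_{n,w}=\|u\|_L=1$. By \eqref{Str} and
\eqref{split}, $\|Wu^\sharp\|\leq C$. Write $u^\flat=\sum_{j\geq1}u_j$, where
$u_j$ carries the frequencies with $a/2<d\leq a$ for $a=2^{-j}\ka$. By
\eqref{symb}, $u_j=0$ unless $a\geq\rho$, and $\|u_j\|^2\leq2/(a\ka)$. Lemma
\ref{cluster} therefore gives
$$
\|u_j\|_{L^\infty(K)}\leq C\,2^{-j/2}\ka^{(n-2)/2},\qquad
\|u_j\|_{L^q(K)}\leq C\ka^{-1/(n+1)} .
$$
The subset of $K$ where $|W|>s$ has measure at most $s^{-n}$. Hence, for every
$t>0$,
$$
\int_{K\cap\{|W|>t\}}|W|^2\,dx\leq\frac{n}{n-2}\,t^{2-n},\qquad
\int_{K\cap\{|W|\leq t\}}|W|^{n+1}\,dx\leq(n+1)\,t .
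$$
H\"older's inequality on these two sets shows that
$$
\|Wu_j\|\leq C\,2^{-j/2}(\ka/t)^{(n-2)/2}+C\,(t/\ka)^{1/(n+1)} .
$$
For $t=2^{-j/n}\ka$ the right side equals $C\,2^{-j/n}+C\,2^{-j/(n(n+1))}$.
Summing over $j$ gives $\|Wu^\flat\|\leq C$, and Theorem \ref{el} follows.
\qed

\section{Proof of Theorem \ref{mag}}

We first treat a $\Lambda$-periodic trigonometric polynomial $B:\R^n\to\R^n$
such that
\begin{equation}\label{B}
\|B\|_{2,\gamma}\leq\|A\|_{2,\gamma},\qquad
|M_\omega B(x)|\leq\theta\rho\quad(x\in\R^n,\ \omega\in S).
\end{equation}
By our convention, the constants $c$ and $C$ are independent of $B$, whereas
$O(\cdot)$ and the threshold for $\ka$ may depend on it.

For $\omega\in S$, put $\zeta=\omega+ie$. Since $\omega$ and $e$ are
orthonormal, $|\zeta\cdot b|\leq|b|$ for every real vector $b$. At frequencies
near $\ka\omega$ the operator $Z$ is close to $\ka\zeta$, so to leading order
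only the component $\zeta\cdot B$ of the potential matters there. The first
lemma provides a bounded gauge that changes this component to
$\zeta\cdot M_\omega B$.

\begin{lemma}\label{phase}
For each $\omega\in S$ there is a complex trigonometric polynomial $\Phi$, with
frequencies among those of $B$, such that
$$
\zeta\cdot(B+D\Phi)=\zeta\cdot M_\omega B,\qquad\max|\Phi|\leq C_2 .
$$
\end{lemma}

\begin{proof}
Put $F=\zeta\cdot(M_\omega B-B)$ and $h_0=\min\{h,2\rho\}$. By \eqref{B},
$\|F\|_{2,\gamma}\leq C$. Suppose that $\nu\in\Gamma$ and
$|\zeta\cdot\nu|<h_0$. Then $|\nu\cdot\omega|<h$, and $\nu\cdot e=0$ because
$\nu\cdot e\in2\rho{\mathbb Z}$. So $M_\omega$ fixes $\E^{i\nu\cdot x}$, and
$F_\nu=0$. Thus every frequency of $F$ satisfies $|\zeta\cdot\nu|\geq h_0$.

Take a radial $g\in C_0^\infty(\R^2)$, supported in $\{|w|<h_0\}$, with
$\int g=1$. Define a damped Cauchy kernel on $\R^2$ by
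$$
E(y)=\frac{i\,\varphi(y)}{2\pi(y_1+iy_2)},\qquad
\varphi(y)=\int g(w)\E^{iw\cdot y}dw .
$$
The Fourier transform of $i/(2\pi(y_1+iy_2))$ is $1/(\tau_1+i\tau_2)$. That of
$E$ is the convolution of this function with $g$. By the mean value property,
$$
\int E(y)\E^{-i\tau\cdot y}dy=\frac1{\tau_1+i\tau_2}\qquad
\text{for }|\tau|\geq h_0 .
$$
Hence the function
$$
\Phi(x)=\int_{\R^2}E(y)\,F(x-y_1\omega-y_2e)\,dy
$$
is obtained from $F$ by dividing each nonzero coefficient $F_\nu$ by
$\zeta\cdot\nu$. This means that $\zeta\cdot D\Phi=F$, as required.

It remains to bound $\Phi$. We have
$|\varphi(y)|\leq C(1+|y_1|)^{-1}(1+|y_2|)^{-1}$ and
$$
\int_\R\frac{dy_2}{y_1^2+y_2^2}=\frac{\pi}{|y_1|},\qquad
\int_\R\frac{|F(x-y_1\omega-y_2e)|^2}{(1+|y_2|)^2}\,dy_2
\leq C\|F\|_{2,\gamma}^2 ;
$$
for the last bound, cut $\R$ into intervals of length $|\gamma|$. The
Cauchy--Schwarz inequality in $y_2$ now gives
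\[
|\Phi(x)|\leq C\|F\|_{2,\gamma}\int_\R\frac{dy_1}{|y_1|^{1/2}(1+|y_1|)}
\leq C_2 .\qedhere
\]
\end{proof}

On the domain ${\mathcal H}^2_k$ consider the operators
$$
T=Z^2-2B\cdot Z,\qquad H_B=(Z-B)^2=T+|B|^2+i\operatorname{div}B .
$$

\begin{lemma}\label{L2}
For large $\ka$, we have $\|Tu\|\geq c\,\|Zu\|$ for all
$u\in{\mathcal H}^2_k$.
\end{lemma}

\begin{proof}
{\it Step 1.} We prove the bound for a function $v$ whose frequencies lie in
some ball of radius $\sqrt\ka$. If all of them satisfy $d\geq\sqrt\ka$, then by
\eqref{symb}
$$
\|Tv\|\geq(\sqrt\ka-2\max|B|)\,\|Zv\|\geq\|Zv\| .
$$
Otherwise they all lie within $3\sqrt\ka$ of a point $\ka\omega$ with
$\omega\in S$. Then
$$
\|(Z-\ka\zeta)v\|\leq3\sqrt\ka\,\|v\|,\qquad\|Zv\|\leq2\ka\|v\| .
$$
Take $\Phi$ from Lemma \ref{phase}. Its first and second derivatives are
$O(1)$, since it is bounded by $C_2$ and its frequencies lie in a fixed finite
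set. Therefore
\begin{align*}
\E^{-\Phi}Z^2(\E^\Phi v)
&=Tv+2(B+D\Phi)\cdot Zv+(D\Phi\cdot D\Phi-\Delta\Phi)\,v\\
&=Tv+2\ka\,(\zeta\cdot M_\omega B)\,v+R,\qquad\|R\|=O(\sqrt\ka)\,\|v\| .
\end{align*}
The function $\E^\Phi v$ belongs to ${\mathcal H}^2_k$. So \eqref{symb} and
\eqref{B} give
$$
2\rho\ka\,\|\E^\Phi v\|\leq\|Z^2(\E^\Phi v)\|
\leq\|\E^\Phi(Tv+R)\|+2\theta\rho\ka\,\|\E^\Phi v\| .
$$
As $\theta<1$, the last term can be moved to the left. Using $|\Phi|\leq C_2$,
we obtain for large $\ka$
$$
\|Tv\|\geq\bigl(2(1-\theta)\rho\,\E^{-2C_2}\ka-O(\sqrt\ka)\bigr)\|v\|
\geq c\,\|Zv\| .
$$

{\it Step 2.} We average over the balls, in the manner of the IMS localization
formula \cite[\S3.1]{CFKS}. For a family of functions $f_\eta$,
$\eta\in\R^n$, write $N(f_\eta)=(\int\|f_\eta\|^2d\eta)^{1/2}$. For
$\beta\in C_0^\infty(\R^n)$, let $\beta_\eta$ be the Fourier multiplier with
symbol $\beta(\ka^{-1/2}\xi-\eta)$. By Parseval's identity,
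\begin{equation}\label{avg}
N(\beta_\eta f)=\|\beta\|_{L^2(\R^n)}\|f\| .
\end{equation}
Fix a smooth $\chi$ supported in the unit ball with $\|\chi\|_{L^2(\R^n)}=1$.
For $\nu\in\Gamma$,
$$
[\chi_\eta,\E^{i\nu\cdot x}]=\E^{i\nu\cdot x}\beta_\eta,\qquad
\beta=\chi(\cdot+\ka^{-1/2}\nu)-\chi,\qquad
\|\beta\|_{L^2(\R^n)}\leq C|\nu|\ka^{-1/2} .
$$
Summing over the finitely many frequencies of $B$ and using \eqref{avg}, we get
$$
N([\chi_\eta,B]\cdot Zu)=O(\ka^{-1/2})\,\|Zu\| .
$$
Step 1 applies to each function $\chi_\eta u$, and
$T\chi_\eta u=\chi_\eta Tu+2[\chi_\eta,B]\cdot Zu$. Hence
$$
c\,\|Zu\|=c\,N(Z\chi_\eta u)\leq N(T\chi_\eta u)
\leq\|Tu\|+O(\ka^{-1/2})\,\|Zu\| .
$$
For large $\ka$ the last term is absorbed by the left side.
\end{proof}

\begin{lemma}\label{half}
For large $\ka$,
$$
\sup_{\|\psi\|_L\leq1}|Q_B(\psi,\phi)|\geq c_2\|\phi\|_L,\qquad
\phi\in{\mathcal H}^1_k .
$$
\end{lemma}

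\begin{proof}
Let $u\in{\mathcal H}^2_k$ and $\varepsilon>0$. We have
$|\xi_\parallel|^{2/3}\leq\varepsilon|\xi_\parallel|+\varepsilon^{-2}$ and
$|\xi_\parallel|z\leq|p|$. Thus \eqref{line2} and \eqref{B} give
$$
\|Lu\|=\|Z^2u\|\leq\|Tu\|+2\|B\cdot Zu\|
\leq\|Tu\|+C\varepsilon\|Lu\|+C\varepsilon^{-2}\|Zu\| .
$$
Choosing $C\varepsilon=\frac12$ and using Lemma \ref{L2}, we get
$\|Lu\|\leq C\|Tu\|$. By \eqref{symb},
$\|(H_B-T)u\|=O(1)\|u\|=O(\ka^{-1})\|Lu\|$. So for large $\ka$
\begin{equation}\label{LH}
\|Lu\|\leq C\|H_Bu\| .
\end{equation}

The operator $H_B$ is $-\Delta$ plus lower order terms with smooth
coefficients. It is therefore closed, and its adjoint is $(Z^*-B)^2$ on the
same domain. Replacing $\gamma$ by $-\gamma$ interchanges $Z$ and $Z^*$ and
changes neither $L$ nor \eqref{B}. Hence \eqref{LH} also holds for $H_B^*$. It
follows that $H_B$ is invertible, and that $LH_B^{-1}$ and $L(H_B^*)^{-1}$ have
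norms at most $C$.

For finite sums $f$ and $g$, the function
$$
G(s)=(L^{\bar s}f,\,H_B^{-1}L^{1-s}g)
$$
is entire and is bounded in the strip $0\leq\operatorname{Re}s\leq1$. Imaginary
powers of $L$ are unitary, so the two norm bounds give $|G|\leq C\|f\|\|g\|$ on
the two edges of the strip. By the three lines theorem the same holds at
$s=\frac12$. For a finite sum $\phi$, take $f=L^{1/2}\phi$ and
$g=L^{-1/2}H_B\phi$. Then $G(\frac12)=\|\phi\|_L^2$, and so
$$
\|\phi\|_L\leq C\|L^{-1/2}H_B\phi\|
=C\sup_{\|\psi\|_L\leq1}|Q_B(\psi,\phi)| .
$$
This extends to all $\phi\in{\mathcal H}^1_k$ by density.
\end{proof}

We now pass from $B$ to $A$. With $F=A-B$,
$$
Q_A(\psi,\phi)-Q_B(\psi,\phi)
=-(F\psi,Z\phi)-(Z^*\psi,F\phi)+((A+B)\psi,F\phi).
$$
To estimate the first term, split $\phi=\phi^\sharp+\phi^\flat$. Apply
\eqref{line2} to $F$ and \eqref{line4} to $|F|^{1/2}$, and then use
\eqref{split}:
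\begin{align*}
|(F\psi,Z\phi)|
&\leq\|F\psi\|\,\|Z\phi^\sharp\|
+\bigl\||F|^{1/2}\psi\bigr\|\,\bigl\||F|^{1/2}Z\phi^\flat\bigr\|\\
&\leq C\|F\|_{2,\gamma}\|\psi\|_L
\bigl(\|Z\phi^\sharp\|+\ka^{-1}\|Z\phi^\flat\|_L\bigr)
\leq C\|F\|_{2,\gamma}\|\psi\|_L\|\phi\|_L .
\end{align*}
The second term is estimated in the same way, by splitting $\psi$. For the
third, apply \eqref{line2} to both factors. Thus, for all $\ka\geq1$ and all
$B$ satisfying \eqref{B},
\begin{equation}\label{diff}
|Q_A(\psi,\phi)-Q_B(\psi,\phi)|\leq
C_3\|A-B\|_{2,\gamma}\|\psi\|_L\|\phi\|_L .
\end{equation}

Let $B$ be a Fej\'er mean of $A$ on the torus $\R^n/\Lambda$. It is a real
trigonometric polynomial, and it is an average of translates of $A$ against a
probability density. Since $\|\cdot\|_{2,\gamma}$ is translation invariant and
$M_\omega$ commutes with translations, $B$ satisfies \eqref{B}. The map in
$(A_1)$ is continuous and periodic, hence uniformly continuous. So
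$\|A(\cdot-y)-A\|_{2,\gamma}\to0$ as $y\to0$, and the Fej\'er means converge to
$A$ in the norm $\|\cdot\|_{2,\gamma}$.

The constants $c_2$ and $C_3$ do not depend on $B$. We can therefore fix a
Fej\'er mean with $C_3\|A-B\|_{2,\gamma}\leq c_2/2$, and only then take $\ka$
large. Lemma \ref{half} and \eqref{diff} give Theorem \ref{mag} with
$c_1=c_2/2$. \qed

\begin{thebibliography}{99}

\bibitem{BSu} M.~Sh.~Birman and T.~A.~Suslina, Periodic magnetic Hamiltonian
with variable metric. The problem of absolute continuity, {\it St. Petersburg
Math. J.} {\bf 11} (2000), 203--232.

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon, {\it
Schr\"odinger Operators with Application to Quantum Mechanics and Global
Geometry}, Springer, Berlin, 1987.

\bibitem{D03} L.~I.~Danilov, Absolute continuity of the spectrum of a periodic
Schr\"odinger operator, {\it Mat. Zametki} {\bf 73} (2003), 49--62.

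\bibitem{D08} L.~I.~Danilov, On absolute continuity of the spectrum of a
$d$-dimensional periodic magnetic Dirac operator, arXiv:0805.0399.

\bibitem{D09} L.~I.~Danilov, On absolute continuity of the spectrum of a
periodic magnetic Schr\"odinger operator, {\it J. Phys. A} {\bf 42} (2009),
275204; arXiv:0902.3371.

\bibitem{D12} L.~I.~Danilov, On the spectrum of a periodic Schr\"odinger
operator with potential in the Morrey space, {\it Vestn. Udmurt. Univ. Mat.
Mekh. Komp. Nauki} (2012), no.~3, 25--47.

\bibitem{FK} N.~Filonov and I.~Kachkovskiy, Absolute continuity of the spectrum
of the periodic Schr\"odinger operator in a layer and in a smooth cylinder,
arXiv:1011.1394.

\bibitem{KU} K.~Krupchyk and G.~Uhlmann, Absolute continuity of the periodic
Schr\"odinger operator in transversal geometry, {\it J. Eur. Math. Soc.}
{\bf 19} (2017), 531--550.

\bibitem{Ku16} P.~Kuchment, An overview of periodic elliptic operators, {\it
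Bull. Amer. Math. Soc.} {\bf 53} (2016), 343--414.

\bibitem{KL1} P.~Kuchment and S.~Levendorski\u{\i}, On absolute continuity of
spectra of periodic elliptic operators, arXiv:math-ph/9810002.

\bibitem{KL2} P.~Kuchment and S.~Levendorski\u{\i}, On the structure of spectra
of periodic elliptic operators, {\it Trans. Amer. Math. Soc.} {\bf 354} (2002),
537--569.

\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics
IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{Sh} Z.~Shen, On absolute continuity of the periodic Schr\"odinger
operators, {\it Int. Math. Res. Not.} (2001), no.~1, 1--31.

\bibitem{Sob} A.~V.~Sobolev, Absolute continuity of the periodic magnetic
Schr\"odinger operator, {\it Invent. Math.} {\bf 137} (1999), 85--112.

\bibitem{Sog} C.~D.~Sogge, Concerning the $L^p$ norm of spectral clusters for
second-order elliptic operators on compact manifolds, {\it J. Funct. Anal.}
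{\bf 77} (1988), 123--138.

\bibitem{St} E.~M.~Stein, {\it Harmonic Analysis}, Princeton University Press,
Princeton, 1993.

\bibitem{Str} R.~S.~Strichartz, Multipliers on fractional Sobolev spaces, {\it
J. Math. Mech.} {\bf 16} (1967), 1031--1060.

\bibitem{Th} L.~E.~Thomas, Time dependent approach to scattering from
impurities in a crystal, {\it Comm. Math. Phys.} {\bf 33} (1973), 335--343.

\bibitem{To} P.~A.~Tomas, A restriction theorem for the Fourier transform, {\it
Bull. Amer. Math. Soc.} {\bf 81} (1975), 477--478.

\end{thebibliography}

\end{document}
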